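\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\Cov}{\operatorname{Cov}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Griffiths phase of the contact process\\ with randomly reinforced sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on $\ZZ^d$ in which each site, independently with
probability $\rho$, recovers at a reduced rate. Noest predicted in the 1980s that such a
process has a Griffiths phase, where it dies out but the averaged survival probability
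decays only as a non-universal power of time. We prove this in every dimension, for every
infection rate between the critical values of the two pure media and all small $\rho$. The
exponent $\theta$ has order $\log(1/\rho)$, and it determines both the extinction time of
large boxes and the stretched exponential decay in a fixed environment. The main step needs
no small parameter: the power law holds at every density below one at which the quenched
susceptibility is almost surely finite.
\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020):} 60K35, 60K37, 82C44.

\noindent\textbf{\textit{Keywords---}} Contact process, random environment, Griffiths phase.

\section{Introduction}

The contact process, introduced by Harris \cite{harris} in 1974, describes an infection on a
graph. Infected sites recover at rate $1$ and infect each neighbour at rate $\lambda$. On
$\ZZ^d$ there is a critical value $\lambda_c\in(0,\infty)$. Above it the infection may
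survive forever, and below it the probability of surviving up to time $t$ is exponentially
small in $t$ \cite{BG}.

Now reinforce each site independently with probability $\rho$, by lowering its recovery rate
to $a\in(0,1)$. In the space-time picture this reinforces a random family of vertical lines.
The interesting range is
\begin{equation}\label{eq:range}
a\lambda_c<\lambda<\lambda_c ,
\end{equation}
where the ordinary medium is subcritical and the reinforced medium is supercritical. A fully
reinforced cube of volume $v$ has probability $\rho^v$ and holds the infection for a time
exponential in $v$. Hence the survival probability, averaged over the environment, cannot
decay faster than a power of $t$.

Noest \cite{noest86,noest88} predicted that rare regions of this kind govern the decay. There
should be a \emph{Griffiths phase} in which the averaged survival probability behaves like
$t^{-\theta}$, with an exponent that varies with the parameters. The same heuristic gives a
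lifetime $n^{d/\theta}$ for a box of side $n$, and stretched exponential decay in a typical
fixed environment. See the review of Vojta \cite{vojta} and, for the last point, Juh\'asz
\cite{juhasz}. The difficulty lies in the upper bounds. Distant reinforced regions reinfect
one another, and one must show that this cooperation does not create long-lived traps at a
much smaller cost than a cube.

Rigorous work has concentrated on survival and extinction. Bramson, Durrett and Schonmann
\cite{BDS} found in 1991 a phase with survival but no linear growth in dimension one.
Survival criteria were given by Liggett \cite{liggett92}, Andjel \cite{andjel}, and Newman
and Volchan \cite{NV}. The closest result to ours is that of Klein \cite{klein}, from 1994.
Building on the multiscale analysis of Campanino and Klein \cite{CK}, he proved extinction in
every dimension for a wide class of unbounded environments with weak infection. His estimates
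on the decay in time are quenched and of the form $\exp(-(\log t)^q)$, and they do not give a
power law after averaging. M\'enard and Singh \cite{MS} studied the cooperation of traps on
graphs of unbounded degree. We know of no earlier proof of the predicted power law throughout
the range \eqref{eq:range}.

Our starting point is an idea of Nascimento, Sanchis and Ungaretti \cite{NSU}. They show that
reinforcing a random neighbourhood of one vertical line does not make subcritical percolation
percolate. Connections that bypass a given height have summable probabilities, so the line
can be cut at that height with positive probability, and repeated attempts eventually
succeed. We use this mechanism quantitatively, on every line at once. If $I(x)$ is the sum
over $z$ of the probability that $z$ ever infects $x$, then each attempt to cut the line of
$x$ succeeds with probability at least $e^{-\kappa I(x)}$. The infection started at $x$
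therefore lives for a time at most of order $e^{\kappa I(x)}$, and a power law follows from
an exponential tail for $I(x)$.

We show that this tail is automatic: if $I(x)$ is almost surely finite at some density, it
has an exponential moment at every smaller one. The proof applies the decision tree
inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}, which was brought to
percolation by Duminil-Copin, Raoufi and Tassion \cite{DRT}, and it borrows the random
sources of Hutchcroft \cite{hutchcroft}. The new point is to apply the inequality to the
environment alone, which we probe with independent copies of the epidemic.

\section{Construction of the model and statement of the theorems}

Let $G=(V,E)$ be an infinite, connected, vertex-transitive graph of degree $\Delta<\infty$,
with a distinguished vertex $0$. Fix $\lambda>0$ and $a\in(0,1)$. An environment is a
configuration $\omega\in\{0,1\}^V$. It has the product law $\nu_\rho$ of density $\rho$, with
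expectation $E_\rho$.

We use the graphical construction. Each oriented edge carries a Poisson process of arrows of
rate $\lambda$. Each site $x$ carries recovery marks of rate $a$, which are always active,
and recovery marks of rate $1-a$, which are active only if $\omega_x=0$. An infection path
moves up in time, may follow arrows, and avoids active marks. The \emph{quenched} law and
expectation are $\PP^\omega$ and $\EE^\omega$, and the \emph{annealed} law is
$\PP_\rho=\int\PP^\omega\,d\nu_\rho$.

For $x\in U\subseteq V$, let $\xi^{x,U}_t$ be the set of sites reached at time $t$ by
infection paths that start at $(x,0)$ and stay in $U$. Let $\tau(x,U)$ be the extinction time
of this process, and put $\tau=\tau(0,V)$. For finite $U$ we also put
\[
\tau(U)=\max_{x\in U}\tau(x,U),\qquad T(U)=\EE^\omega\tau(U).
\]
Reversing time gives the duality relations
\begin{equation}\label{eq:dual}
\begin{gathered}
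\PP^\omega(y\in\xi^{x,U}_t)=\PP^\omega(x\in\xi^{y,U}_t),\\
\PP^\omega(\tau(x,U)>t)=\PP^\omega\Bigl(x\in\bigcup_{z\in U}\xi^{z,U}_t\Bigr).
\end{gathered}
\end{equation}
By monotonicity and the Markov property,
$\PP^\omega(\tau(U)>kt)\le\PP^\omega(\tau(U)>t)^k$ for integers $k\ge1$. Consequently
\begin{equation}\label{eq:sub}
\begin{gathered}
\PP^\omega(\tau(U)>t)\le 2^{-\lfloor t/(2T(U))\rfloor},\\
\PP^\omega(\tau(U)>t)\le\tfrac12\ \Longrightarrow\ T(U)\le 2t.
\end{gathered}
\end{equation}

\subsection{A criterion at arbitrary density}

\begin{defi}
For $x,z\in U\subseteq V$, let
\[
h_U(z,x)=\PP^\omega(x\in\xi^{z,U}_t\text{ for some }t\ge0),\qquad
I_U(x)=\sum_{z\in U}h_U(z,x).
\]
We omit the subscript when $U=V$, and call $I(x)$ the \emph{exposure} of $x$.
\end{defi}

These quantities increase with $U$ and with $\omega$, and $I_U(x)\ge1$. An infected site stays
infected for a mean time at least $1$. Hence, by \eqref{eq:dual},
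\[
I(x)\le\sum_z\int_0^\infty\PP^\omega(x\in\xi^{z,V}_t)\,dt
=\EE^\omega\int_0^\infty|\xi^{x,V}_t|\,dt.
\]
The right side is the \emph{quenched susceptibility} at $x$.

\begin{teo}\label{teo:criterion}
Let $\rho_1\in(0,1)$ and suppose that $I(0)<\infty$, $\nu_{\rho_1}$-almost surely. This holds
in particular if the quenched susceptibility is almost surely finite. Then for every
$\rho\in(0,\rho_1)$ there are $s,\alpha,C>0$ such that
\[
E_\rho e^{sI(0)}<\infty\qquad\text{and}\qquad
\PP_\rho(\tau>t)\le Ct^{-\alpha}\quad\text{for all }t>0.
\]
If $G=\ZZ^d$ and $\lambda>a\lambda_c$, there is also $\alpha'<\infty$ such that
$\PP_\rho(\tau>t)\ge t^{-\alpha'}$ for all large $t$.
\end{teo}

The hypothesis involves no small parameter and no integrability over the environment.

\subsection{The Griffiths phase on $\ZZ^d$}

Take $G=\ZZ^d$ with $d\ge1$. We write $|x|$ for the supremum norm,
$\La_n(x)=\{y:|y-x|\le n\}$ and $\La_n=\La_n(0)$.

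\begin{teo}\label{teo:griffiths}
Let $a\lambda_c<\lambda<\lambda_c$. There are $\rho_*,c,C>0$, depending only on $d$, $a$ and
$\lambda$, such that for every $\rho\in(0,\rho_*)$ and all sufficiently large $t$,
\[
t^{-C\log(1/\rho)}\le\PP_\rho(\tau>t)\le t^{-c\log(1/\rho)}.
\]
\end{teo}

In particular the process dies out, and the exponent
\begin{equation}\label{eq:theta}
\theta=\theta(\rho)=\liminf_{t\to\infty}\frac{-\log\PP_\rho(\tau>t)}{\log t}
\end{equation}
is positive and finite, and tends to infinity as $\rho\to0$. So it is not universal. It also
governs the process in a fixed environment.

\begin{teo}\label{teo:scaling}
In the setting of Theorem \ref{teo:griffiths}, for $\nu_\rho$-almost every $\omega$,
\[
\limsup_{n\to\infty}\frac{\log T(\La_n)}{\log n}=\frac d\theta,
\qquad
\liminf_{t\to\infty}\frac{\log\bigl(-\log\PP^\omega(\tau>t)\bigr)}{\log t}
=\frac{\theta}{\theta+d}.
\]
\end{teo}

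\begin{remark}\label{rem:scope}
Let $\rho_I$ be the supremum of the densities at which $I(0)$ is almost surely finite, and
let $\rho_c$ be the critical density for survival. Under \eqref{eq:range} our proofs give
$0<\rho_I\le\rho_c$, and two-sided power bounds on all of $(0,\rho_I)$. We do not prove that
$\rho_I=\rho_c$, nor that the lower limit in \eqref{eq:theta} is a limit.
\end{remark}

We use two published facts on the homogeneous process on $\ZZ^d$; see also
\cite[Part I]{liggett99}.
\begin{enumerate}
\item[(F1)] If $\lambda<\lambda_c$ and $\omega\equiv0$, there are $C,c>0$ such that
$\PP^\omega(y\in\xi^{0,\ZZ^d}_t)\le Ce^{-c(t+|y|)}$ for all $y$ and $t$ \cite{BG}.
\item[(F2)] If $\lambda>a\lambda_c$ and $\omega\equiv1$, there is $\gamma>0$ such that
$\PP^\omega\bigl(\tau(\{1,\dots,\ell\}^d)>e^{\gamma\ell^d}\bigr)\to1$ as $\ell\to\infty$
\cite{DS,mountford}.
\end{enumerate}

\section{The criterion: Proof of Theorem \ref{teo:criterion}}

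We begin with the quantitative form of the cutting argument of \cite{NSU}.

\begin{lema}\label{lema:cut}
Let $\kappa=1+\Delta\lambda/a$. For every environment and all $x\in U\subseteq V$,
\[
\EE^\omega\tau(x,U)\le a^{-1}e^{\kappa I_U(x)}.
\]
\end{lema}

\begin{proof}
We may assume $I_U(x)<\infty$. Let $D_t$ be the event that no infection path in $U$ leads
from $(U\setminus\{x\})\times\{t\}$ to $\{x\}\times[t,\infty)$. A site $z\ne x$ recovers
before sending any arrow with probability at least $1/\kappa$, so $h_U(z,x)\le1-1/\kappa$.
For $0\le h\le1-1/\kappa$ we have $1-h\ge e^{-h/(1-h)}\ge e^{-\kappa h}$. The events
$\{z\text{ never infects }x\}$ are decreasing in the arrows and increasing in the marks. By
the Harris inequality,
\[
q:=\PP^\omega(D_0)\ge\prod_{z\in U\setminus\{x\}}\bigl(1-h_U(z,x)\bigr)
\ge e^{-\kappa I_U(x)}.
\]

Start the process in $U$ with all sites infected. Let $\sigma_j$ be the $j$-th time at which
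$x$ passes from infected to healthy. On $\{\sigma_j<\infty\}$, the event $D_{\sigma_j}$ has
conditional probability $q$ given the past, and if it occurs then $x$ is never infected
again. Thus a $j$-th infected period of $x$ begins with probability at most $(1-q)^{j-1}$.
Given that it begins, its mean length is at most $1/a$. The expected total time during which
$x$ is infected is therefore at most $1/(aq)$. By the second identity in \eqref{eq:dual},
this expectation equals $\EE^\omega\tau(x,U)$.
\end{proof}

We turn to the tail of $I=I(0)$. Let $B$ be the ball of radius $R$ around $0$, and put
$I_R=I_B(0)$. This is an increasing function on $\{0,1\}^B$, and $I_R\uparrow I$ as
$R\to\infty$.

\begin{lema}\label{lema:cov}
For every increasing $f:\{0,1\}^B\to\mathbb R$, every $r>0$ and every $\rho\in(0,1)$,
\[
\Cov_\rho\bigl(f,1-e^{-rI_R}\bigr)\le
2\rho(1-\rho)\,E_\rho\bigl[1-e^{-rI}\bigr]\,\frac{d}{d\rho}E_\rho f.
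\]
\end{lema}

\begin{proof}
We first recall the two-function inequality of \cite{OSSS}, with its proof. Let
$g:\{0,1\}^B\to\{0,1\}$ be computed by a decision tree that queries $\omega_y$ with
probability $p_y$. Let $\omega^{(y)}$ be $\omega$ with the coordinate $y$ resampled. Then
\begin{equation}\label{eq:osss}
\Cov_\rho(f,g)\le\sum_{y\in B}p_y\,E_\rho|f(\omega)-f(\omega^{(y)})|.
\end{equation}
Indeed, let $y_1,\dots,y_K$ be the sites queried on input $\omega$, and let $\omega'$ be an
independent copy of $\omega$. Let $\zeta^j$ agree with $\omega'$ on $\{y_1,\dots,y_j\}$ and
with $\omega$ elsewhere. Given all the answers, $\zeta^K$ has law $\nu_\rho$. Hence
$\Cov_\rho(f,g)$ is the mean of $g(\omega)(f(\zeta^0)-f(\zeta^K))$. Given the first $j-1$
answers, if the tree continues, $\zeta^{j-1}$ has law $\nu_\rho$ and $\zeta^j$ is obtained
from it by resampling $y_j$. Telescoping gives \eqref{eq:osss}.

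Now attach to each $z\in B$ a Poisson$(r)$ number of graphical constructions on $B$. All
these objects are independent of each other and of $\omega$. In each construction attached to
$z$, run the process started from $\{z\}$ until it dies out. Perform the runs one after
another, and query $\omega_y$ the first time that $y$ is infected in any of them. This
information suffices, because marks at healthy sites have no effect. Let $g=1$ if some run
infects $0$, and $g=0$ otherwise. For almost every realization of the auxiliary randomness,
this procedure is a decision tree that computes $g$.

Given $\omega$, the number of runs that infect $y$ is Poisson with mean $rI_B(y)$. So the
average of $g$ over the auxiliary randomness is $1-e^{-rI_R}$. By transitivity, the average
of $p_y$ is
\[
E_\rho\bigl[1-e^{-rI_B(y)}\bigr]\le E_\rho\bigl[1-e^{-rI}\bigr].
\]
Since $f$ is increasing, Russo's formula gives
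\[
\sum_{y\in B}E_\rho|f(\omega)-f(\omega^{(y)})|=2\rho(1-\rho)\frac d{d\rho}E_\rho f.
\]
Averaging \eqref{eq:osss} completes the proof.
\end{proof}

We use Lemma \ref{lema:cov} twice. The first use is an iteration in the manner of Menshikov
\cite{menshikov}.

\begin{prop}\label{prop:mean}
If $I<\infty$, $\nu_{\rho_1}$-almost surely, then $E_\rho I<\infty$ for every $\rho<\rho_1$.
\end{prop}

\begin{proof}
Put $v(n,\rho)=E_\rho\min(I,n)$. This increases with $\rho$, and
$E_\rho[1-e^{-I/n}]\le v(n,\rho)/n$. Suppose that $v(n,\rho)\le n/8$, and let $f$ be the
indicator of $\{I_R>n\}$. For $\rho'\le\rho$,
\[
\Cov_{\rho'}\bigl(f,1-e^{-I_R/n}\bigr)\ge\bigl(1-e^{-1}-\tfrac18\bigr)E_{\rho'}f
\ge\tfrac12E_{\rho'}f.
\]
Since $2\rho'(1-\rho')\le1/2$, Lemma \ref{lema:cov} with $r=1/n$ yields
\[
\frac d{d\rho'}E_{\rho'}f\ge\frac n{v(n,\rho)}E_{\rho'}f.
\]
Integrate over $[\rho-\varepsilon,\rho]$, where $0<\varepsilon<\rho$, and let $R\to\infty$.
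We get $\nu_{\rho-\varepsilon}(I>n)\le e^{-\varepsilon n/v(n,\rho)}$, and therefore
\begin{equation}\label{eq:iterate}
v(2n,\rho-\varepsilon)\le v(n,\rho)+n\,e^{-\varepsilon n/v(n,\rho)}.
\end{equation}

Fix $\varepsilon\in(0,\rho_1)$. The hypothesis gives $v(n,\rho_1)/n\to0$. So we can choose
$n_0$ such that $u=v(n_0,\rho_1)/n_0>0$ satisfies
\[
u\le\frac1{16},\qquad
\sum_{j\ge0}2^j\exp\Bigl(-\frac{\varepsilon2^{j/2}}{8u}\Bigr)\le u.
\]
Let $\varepsilon_j=\varepsilon2^{-j/2}/4$, so that $\sum_{j\ge0}\varepsilon_j<\varepsilon$,
and let $v_k=v(2^kn_0,\rho_1-\sum_{j<k}\varepsilon_j)$. Then $v_0=un_0$. If $v_j\le2un_0$ for
all $j\le k$, then \eqref{eq:iterate} applies at each of these steps and gives
\[
v_{k+1}\le un_0+n_0\sum_{j\le k}2^j\exp\Bigl(-\frac{\varepsilon2^{j/2}}{8u}\Bigr)\le2un_0.
\]
By induction and monotone convergence, $E_{\rho_1-\varepsilon}I\le2un_0$.
\end{proof}

\begin{prop}\label{prop:exp}
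Suppose that $J=E_{\rho_2}I<\infty$ for some $\rho_2\in(0,1)$. Then for $0<\rho<\rho_2$,
\[
E_\rho e^{sI}\le(\rho_2/\rho)^{1/2},\qquad\text{where }s=\frac{\log(\rho_2/\rho)}{2J}.
\]
\end{prop}

\begin{proof}
Divide the inequality of Lemma \ref{lema:cov} by $r$ and let $r\to0$. For $\rho\le\rho_2$ and
increasing $f$, this gives
\[
\Cov_\rho(f,I_R)\le2\rho J\frac d{d\rho}E_\rho f.
\]
Take $f=e^{sI_R}$ with $s\ge0$, and write $F(s,\rho)=E_\rho e^{sI_R}$. Since
$E_\rho I_R\le J$,
\[
\partial_sF\le JF+2\rho J\,\partial_\rho F.
\]
Hence $\Phi(s)=F(s,\rho_2e^{-2Js})$ satisfies $\Phi'\le J\Phi$ and $\Phi(0)=1$. Thus
$\Phi(s)\le e^{Js}$, and the claim follows on letting $R\to\infty$.
\end{proof}

The lower bound is the classical rare region estimate.

\begin{lema}\label{lema:lower}
Let $G=\ZZ^d$, $\lambda>a\lambda_c$ and $\rho\in(0,1)$. With $\gamma$ as in \textup{(F2)},
\[
\limsup_{t\to\infty}\frac{-\log\PP_\rho(\tau>t)}{\log t}\le\frac{\log(1/\rho)}{\gamma}.
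\]
\end{lema}

\begin{proof}
Let $U$ be a cube with $\ell^d$ sites, where $\ell=\lceil(\gamma^{-1}\log t)^{1/d}\rceil$.
Suppose that $U$ is fully reinforced and $t$ is large. By (F2) and a union bound, some
$z\in U$ has $\PP^\omega(\tau(z,U)>t)\ge\ell^{-d}/2$. Translating $U$ so that $z=0$, we get
$\PP_\rho(\tau>t)\ge\rho^{\ell^d}\ell^{-d}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:criterion}]
Choose $\rho_2\in(\rho,\rho_1)$. Propositions \ref{prop:mean} and \ref{prop:exp} give $s>0$
with $E_\rho e^{sI}<\infty$. Let $\alpha=\min(1,s/\kappa)$. By Lemma \ref{lema:cut} and
Markov's inequality,
\[
\PP_\rho(\tau>t)\le E_\rho\min\Bigl(1,\frac{e^{\kappa I}}{at}\Bigr)
\le(at)^{-\alpha}E_\rho e^{sI}.
\]
The last assertion follows from Lemma \ref{lema:lower}.
\end{proof}

\section{Sparse reinforcements: Proof of Theorem \ref{teo:griffiths}}

From now on $G=\ZZ^d$ and \eqref{eq:range} holds. We first show that the exposure is finite
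for small $\rho$. The scheme is a multiscale analysis as in \cite{CK,klein}. It involves only
spatial scales, because Lemma \ref{lema:cut} takes care of the time direction.

For $x,z\in U$ and $y\notin U$, define
\[
\chi_U(x,z)=\int_0^\infty\PP^\omega(z\in\xi_t^{x,U})\,dt,\qquad
K_U(x,y)=\lambda\sum_{z\in U,\ z\sim y}\chi_U(x,z).
\]
Let $x\in U\subseteq W$ and $z\in W\setminus U$. Split an infection path from $x$ to $z$ at
its first arrow out of $U$. The expected number of arrows that the process $\xi^{x,U}$ sends
to $y$ is $K_U(x,y)$, and the graphical construction after such an arrow is independent of
the past. We obtain the Simon--Lieb type inequality \cite{simon,lieb}
\begin{equation}\label{eq:SL}
F(x)\le\sum_{y\in W\setminus U}K_U(x,y)F(y),
\qquad F=h_W(\cdot,z)\ \text{ or }\ F=\chi_W(\cdot,z).
\end{equation}
Let $\varphi_L(x)=\sum_{y\notin\La_L(x)}K_{\La_L(x)}(x,y)$. It depends only on the
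environment in $\La_L(x)$. Taking $U=\La_L(x)\cap W$ in \eqref{eq:SL}, we get
\begin{equation}\label{eq:step}
F(x)\le\varphi_L(x)\max_{y\in W,\ |y-x|=L+1}F(y)\qquad\text{if }|x-z|>L.
\end{equation}

By (F1) there is $m>0$ such that, for all large $L$,
\begin{equation}\label{eq:clean}
\varphi_L(0)\le e^{-2mL}\qquad\text{if }\omega\equiv0\text{ on }\La_L.
\end{equation}

\begin{defi}
A site $x$ is \emph{$(L,\mu)$-good} if $\varphi_L(x)\le e^{-\mu L}$, and
\emph{$(L,\mu)$-bad} otherwise.
\end{defi}

\begin{lema}\label{lema:scale}
There is $C_1=C_1(d,a,\lambda)$ such that the following holds for all large integers $L$ and
all $\mu\in[m,2m]$. Let $N=L^{d+4}$. If the $(L,\mu)$-bad sites of $\La_N$ can be covered by
$L$ boxes of radius $2L$, then $0$ is $(N,\mu-C_1/L)$-good.
\end{lema}

\begin{proof}
Write $W=\La_N$. We first bound the lifetimes in $W$. Fix $x\in W$, and let $S$ be the union
of $\La_L(x)$ and the bad sites of $W$. Then $|S|\le(L+1)(4L+1)^d$. Starting from $z\in W$,
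we can apply \eqref{eq:step} to $h_W(\cdot,x)$ at least $\operatorname{dist}(z,S)/(L+1)$
times before reaching $S$, each time at a good site. Hence
\[
h_W(z,x)\le e^{-m\operatorname{dist}(z,S)/2},\qquad
I_W(x)\le|S|\sum_{y\in\ZZ^d}e^{-m|y|/2}.
\]
By Lemma \ref{lema:cut}, there is $C_0=C_0(d,a,\lambda)$ such that
\begin{equation}\label{eq:Q}
2d\lambda|W|\max_{x,z\in W}\chi_W(x,z)
\le2d\lambda|W|\max_{x\in W}\EE^\omega\tau(x,W)\le Q:=e^{C_0L^{d+1}}.
\end{equation}

Next fix $z$ with $|z|=N$, and let $b(r)=\max_{|x|\le r}\chi_W(x,z)$. This is nondecreasing
in $r$. Put
\[
D=(L+1)L^{d+1},\qquad r_i=i(D+1),\qquad
n=\Bigl\lfloor\frac N{D+1}\Bigr\rfloor\ge L^2-2L.
\]
Call an index $i\in\{0,\dots,n-1\}$ \emph{clear} if no bad site of $W$ has norm in
$[r_i+1-D,\,r_i+1+D]$. A box of radius $2L$ can spoil at most four indices, so at least
$L^2-6L$ indices are clear.

By \eqref{eq:SL} with $U=\La_{r_i}$, and by \eqref{eq:Q},
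\[
b(r_i)\le Q\max_{|y|=r_i+1}\chi_W(y,z).
\]
If $i$ is clear, we apply \eqref{eq:step} $L^{d+1}$ times, starting from such a $y$. Every
site at which it is applied is good and has norm at most $r_{i+1}-L-1<N-L$. The final site
has norm at most $r_{i+1}$. Therefore
\[
b(r_i)\le Qe^{-\mu L^{d+2}}b(r_{i+1}).
\]
For large $L$ this factor is less than $1$. For the other indices we use
$b(r_i)\le b(r_{i+1})$. Summing over the edges that leave $W$, and using \eqref{eq:Q} to bound
$b(r_n)$, we find
\[
\varphi_N(0)\le Q\bigl(Qe^{-\mu L^{d+2}}\bigr)^{L^2-6L}
\le\exp\bigl(-\mu N+(12m+C_0)L^{d+3}\bigr).
\]
This is the claim, with $C_1=12m+C_0$.
\end{proof}

\begin{prop}\label{prop:space}
There are $\rho_0\in(0,1)$ and $\beta>0$ such that, for $\rho\le\rho_0$ and all large $n$,
the following holds with $\nu_\rho$-probability at least $1-e^{-n^\beta}$:
\begin{equation}\label{eq:space}
h(x,z)\le e^{-mn/2}\qquad\text{whenever }|x|\le n\le|x-z|.
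\end{equation}
\end{prop}

\begin{proof}
Let $A=d+4$, $L_{k+1}=L_k^A$, $m_0=2m$ and $m_{k+1}=m_k-C_1/L_k$. Take $L_0$ so large that
\eqref{eq:clean} and Lemma \ref{lema:scale} hold for $L\ge L_0$, that $m_k\ge m$ for all $k$,
and that
\[
\bigl(3^dL^{-Ad}\bigr)^L\le e^{-L}\le L^{-2A^2d}\qquad\text{for }L\ge L_0.
\]
Set $\rho_0=L_0^{-2Ad}/|\La_{L_0}|$, and let $\pi_k$ be the probability that $0$ is
$(L_k,m_k)$-bad. By \eqref{eq:clean}, $\pi_0\le L_0^{-2Ad}$.

Suppose that $\pi_k\le L_k^{-2Ad}$, and write $L=L_k$. Consider a maximal family of
$(L,m_k)$-bad sites of $\La_{L_{k+1}}$ with mutual distances greater than $2L$. The boxes of
radius $2L$ around its members cover all the bad sites of $\La_{L_{k+1}}$. So, by Lemma
\ref{lema:scale}, the family has at least $L$ members if $0$ is $(L_{k+1},m_{k+1})$-bad. Sites
at such distances are bad independently, whence
\[
\pi_{k+1}\le\bigl(|\La_{L_{k+1}}|\,\pi_k\bigr)^L\le e^{-L_k}\le L_{k+1}^{-2Ad}.
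\]
By induction these inequalities hold for every $k$.

For large $n$, choose $k\ge1$ with $L_k\le\sqrt n<L_{k+1}$. Then $L_{k-1}>n^{1/(2A^2)}$. The
probability that $\La_{2n}$ contains an $(L_k,m_k)$-bad site is at most
$|\La_{2n}|e^{-L_{k-1}}\le e^{-n^\beta}$, with $\beta=1/(4A^2)$. If there is no such site,
$\lfloor n/(L_k+1)\rfloor$ applications of \eqref{eq:step} give \eqref{eq:space}.
\end{proof}

If the infection started at $0$ never reaches a site of norm $n$, then
$\tau\le\tau(\La_n)$. So, for large $n$, \eqref{eq:space} and \eqref{eq:sub} imply
\begin{equation}\label{eq:quenched}
\PP^\omega(\tau>t)\le e^{-mn/3}+2^{-\lfloor t/(2T(\La_n))\rfloor}.
\end{equation}
Fix $\eta\in(0,1)$, apply this with $n=\ell:=\lceil t^\eta\rceil$, and average. For
$\rho\le\rho_0$ and every $K>0$ we obtain, as $t\to\infty$,
\begin{equation}\label{eq:local}
\PP_\rho(\tau>t)\le\nu_\rho\bigl(T(\La_\ell)>t^{1-\eta}\bigr)+o(t^{-K}).
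\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:griffiths}]
The lower bound follows from Lemma \ref{lema:lower}. For the upper bound, Proposition
\ref{prop:space} and the Borel--Cantelli lemma show that, $\nu_{\rho_0}$-almost surely,
$h(z,0)\le e^{-m|z|/2}$ for all but finitely many $z$. Hence $I<\infty$ almost surely at
density $\rho_0$. Put $\rho_2=\rho_0/2$. By Proposition \ref{prop:mean},
$J=E_{\rho_2}I<\infty$.

Let $\rho<\rho_*:=\rho_2^2$. Proposition \ref{prop:exp} gives $E_\rho e^{sI}<\infty$ for
$s=\log(1/\rho)/(4J)$. By Lemma \ref{lema:cut},
$T(\La_\ell)\le a^{-1}\sum_{x\in\La_\ell}e^{\kappa I(x)}$. A union bound and Markov's
inequality then give
\[
\nu_\rho\bigl(T(\La_\ell)>t^{1-\eta}\bigr)
\le|\La_\ell|\Bigl(\frac{at^{1-\eta}}{|\La_\ell|}\Bigr)^{-s/\kappa}E_\rho e^{sI}.
\]
Insert this in \eqref{eq:local}, let $t\to\infty$, and then let $\eta\to0$. We get
$\theta\ge s/\kappa$. The upper bound therefore holds with $c=1/(8J\kappa)$.
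\end{proof}

\section{A fixed environment: Proof of Theorem \ref{teo:scaling}}

We first show that there are no traps deeper than \eqref{eq:theta} allows, and then that
traps of this depth do occur.

\begin{proof}[Proof of Theorem \ref{teo:scaling}]
Let $w>d/\theta$. By a union bound and \eqref{eq:theta}, there is $c>0$ such that, for large
$n$,
\[
\PP_\rho\bigl(\tau(\La_n)>n^w\bigr)\le|\La_n|\,\PP_\rho(\tau>n^w)\le n^{-c}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
$\PP^\omega(\tau(\La_n)>n^w)\le1/2$ for all large $n$ that are powers of two. By
\eqref{eq:sub} and monotonicity, $T(\La_n)\le2(2n)^w$ for all large $n$. Almost surely,
\eqref{eq:quenched} also holds for all large $n$. Taking $n=\lceil t^{1/(1+w)}\rceil$ there,
we obtain, for some $c'>0$ and all large $t$,
\[
\PP^\omega(\tau>t)\le\exp\bigl(-c't^{1/(1+w)}\bigr).
\]
Let $w\downarrow d/\theta$ along a sequence. Then the upper limit in the theorem is at most
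$d/\theta$, and the lower limit is at least $\theta/(\theta+d)$.

For the reverse inequalities, fix $\eta\in(0,1)$. Choose times $t_j\ge j$ with
$\PP_\rho(\tau>t_j)\ge t_j^{-\theta-\eta}$, and put
\[
\ell_j=\lceil t_j^\eta\rceil,\qquad
n_j=\bigl\lceil t_j^{\,\eta+(\theta+2\eta)/d}\bigr\rceil.
\]
By \eqref{eq:local}, for large $j$,
\[
\nu_\rho\bigl(T(\La_{\ell_j})>t_j^{1-\eta}\bigr)\ge\tfrac12t_j^{-\theta-\eta}.
\]
The box $\La_{n_j}$ contains at least $c_dt_j^{\theta+2\eta}$ disjoint translates of
$\La_{\ell_j}$, for a constant $c_d>0$, and their environments are independent. The
probability that no such translate $U$ has $T(U)>t_j^{1-\eta}$ is thus at most
$\exp(-c_dt_j^\eta/2)$, which is summable. So almost surely, for all large $j$, there is a
translate $U_j\subseteq\La_{n_j}$ with
\begin{equation}\label{eq:trap}
T(\La_{n_j})\ge T(U_j)>t_j^{1-\eta}.
\end{equation}
Letting $\eta\to0$ along a sequence proves the first identity.

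Finally, put $s_j=t_j^{1-\eta}/2$. By \eqref{eq:trap} and \eqref{eq:sub},
$\PP^\omega(\tau(U_j)>s_j)>1/2$. By a union bound and \eqref{eq:dual}, there are
$x,y\in U_j$ with
\[
\PP^\omega\bigl(y\in\xi^{x,U_j}_{s_j}\bigr)=\PP^\omega\bigl(x\in\xi^{y,U_j}_{s_j}\bigr)
\ge\frac1{2|U_j|^2}.
\]
The infection started at $0$ reaches $x$ along a shortest path with probability at least
$(\lambda/(1+\lambda))^{dn_j}$. It may then make $n_j$ consecutive trips between $x$ and $y$,
each of duration $s_j$. By the strong Markov property,
\[
\PP^\omega(\tau>n_js_j)\ge\Bigl(\frac\lambda{1+\lambda}\Bigr)^{dn_j}
\bigl(2|U_j|^2\bigr)^{-n_j}\ge\exp(-Cn_j\log t_j).
\]
Hence the lower limit in the theorem is at most
\[
\lim_{j\to\infty}\frac{\log n_j}{\log(n_js_j)}
=\frac{\eta+(\theta+2\eta)/d}{1+(\theta+2\eta)/d}.
\]
This tends to $\theta/(\theta+d)$ as $\eta\to0$, which proves the second identity.
\end{proof}

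\section{Open Questions}

Three problems are left open by our arguments.

\begin{enumerate}
\item Is $\rho_I=\rho_c$, in the notation of Remark \ref{rem:scope}? By Theorem
\ref{teo:criterion}, a positive answer would extend the power law to every subcritical
density. It would be enough to show that infinite exposure at one density forces survival at
every larger density.

\item Is the lower limit in \eqref{eq:theta} a limit? One would like to join efficient traps
so that their lifetimes multiply. It is also natural to ask whether
$\theta(\rho)/\log(1/\rho)$ converges as $\rho\to0$.

\item Does Theorem \ref{teo:criterion} hold for unoriented percolation on $G\times\ZZ$ with
randomly reinforced columns? Lemma \ref{lema:cut} uses the orientation of time, and a
replacement would have to control paths that cross a given height many times.
\end{enumerate}

\end{document}
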